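\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\w}{\omega}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title[A short proof of the CAT($0$)-valued ergodic theorem]{A short proof of the CAT($0$)-valued pointwise ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin proved that if a locally compact amenable group acts on a
probability space, preserving the measure, and $f$ is a
square-integrable map from that space to a separable complete
CAT($0$)-space, then the empirical barycentres of $f$ along a tempered
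F\o lner sequence converge almost everywhere to an invariant function.
This note deduces that result from the real-valued pointwise ergodic
theorem using the triangle inequality in $L^2$ and one application of
the CAT($0$) midpoint inequality. The deduction needs no Wasserstein
metric, no contraction property of barycentres, no maximal inequality
and no compactness argument.
\end{abstract}

\maketitle

\parskip 7pt

\section{Introduction}

Let $(X,d)$ be a separable complete CAT($0$)-space, and let $P_2(X)$
denote the set of Borel probability measures $\mu$ on $X$ for which the
function
\[r_\mu(x) := \Big(\int_X d(x,y)^2\,\mu(\dd y)\Big)^{1/2}\]
is finite. This function is $1$-Lipschitz, and it attains its minimum
at exactly one point $b(\mu)$, the \textbf{barycentre} of $\mu$
(see~\cite{BriHae99,Stu03} for background). Given a probability space
$(\Omega,\F,\sfP)$, a measurable map $f:\Omega\to X$ belongs to
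$L^2(\sfP;X)$ if its law $f_\#\sfP$ belongs to $P_2(X)$.

Now let $G$ be a locally compact amenable group, $m_G$ a left Haar
measure, and $T:G\curvearrowright(\Omega,\F,\sfP)$ a jointly measurable
action that preserves $\sfP$. Sampling $f$ along the orbit of $\w$ over
a set $E\subseteq G$ of finite positive measure produces the
\textbf{empirical measure}
\[\nu_{f,E}(\w) := \frac{1}{m_G(E)}\int_E\delta_{f(T^g\w)}\,m_G(\dd g).\]
When $X=\bbR$, its barycentre is the usual ergodic average of $f$ over
$E$. Lindenstrauss~\cite{Lin01} showed that those averages converge
almost everywhere when $E$ runs through a F\o lner sequence
$(F_n)_{n\geq1}$ that is \textbf{tempered}, meaning that
\[\sup_{n\geq 1}\ \frac{1}{m_G(F_n)}\,m_G\Big(\bigcup_{k<n}F_k^{-1}F_n\Big)<\infty.\]
Our purpose is to give a simpler proof of the following extension of
his result.

\begin{thm}[Austin~\cite{Aus11}]\label{thm:main}
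For each $f\in L^2(\sfP;X)$ there is a measurable $T$-invariant map
$\bar f:\Omega\to X$ with the following property: whenever
$(F_n)_{n\geq1}$ is a tempered F\o lner sequence of compact subsets of
$G$,
\[b(\nu_{f,F_n}(\w))\to\bar f(\w)\qquad\text{for $\sfP$-a.e. $\w$}.\]
If $T$ is ergodic, then $\bar f$ may be taken to be the constant
$b(f_\#\sfP)$.
\end{thm}

\textbf{Remark}\quad The proof exhibits $\bar f$ as the barycentre of
the conditional law of $f$ given the invariant sets. Nothing is assumed
about the probability space, and $X$ need not be locally compact. \fin

The idea is to show that the empirical barycentres form a minimizing
sequence for $r_\mu$, where $\mu$ is this conditional law. After the
points of $X$ have been rounded to a finite set, $\mu$ is eventually
dominated by a multiple of the empirical measure, and the factor may be
taken close to $1$. Such a domination compares the integrals of all
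non-negative functions at once. We may therefore apply it to the squared
distance from the empirical barycentre, without knowing anything about
where that point lies.

Austin's proof has three stages: the contraction inequality
$d(b(\mu),b(\nu))\leq W_2(\mu,\nu)$ for the Wasserstein metric, which
comes from a four-point inequality and the variance inequality; a
CAT($0$)-valued maximal theorem; and an approximation by finite-valued
maps. Navas~\cite{Nav13} followed this strategy to obtain an
$L^1$-theorem in Busemann spaces. Hiai and Lim~\cite{HiaLim18} treat
general contractive barycentre maps, and describe the limit as a
conditional barycentre.

A second approach is to prove that the empirical measures converge, as
in Varadarajan's theorem~\cite{Var58}, and then to invoke a continuity
theorem for $b$. Sturm~\cite[Proposition 6.6]{Stu03} argues in this way
for independent samples. There continuity comes from the contraction
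inequality together with the relation between weak and Wasserstein
convergence. Jaffe~\cite[Corollary 4.2]{Jaf24} does so for amenable
group actions, with more general targets and under a first moment
condition. His continuity theorem rests on weak compactness of bounded
sets, weak lower semicontinuity of the metric and the Kadec--Klee
property.

We borrow the finite approximation from Austin, and the reduction to a
statement about measures from the second approach. The viewpoint that
empirical minimizers form a minimizing sequence for the limiting problem
is familiar from the theory of $k$-means clustering: see
Pollard~\cite{Pol82}, P\"arna~\cite{Par86} and Lember~\cite{Lem03}. Our
contribution is to assemble these ideas so that the single
estimate~(\ref{eq:key}) below takes the place of both the transport
arguments and the weak compactness arguments. The only geometry left is
the midpoint computation by which one proves that barycentres exist. As
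in the earlier proofs, the real-valued ergodic theorem is taken as known.

Section~\ref{sec:criterion} recalls that theorem and shows that
convergence of barycentres can be deduced from convergence of countably
many real integrals. Section~\ref{sec:mainproof} puts the two together.

\section{A convergence criterion for barycentres}\label{sec:criterion}

Write $\I$ for the $\sigma$-algebra of those $A\in\F$ such that
$T^gA=A$ for every $g\in G$. The following is all the ergodic theory
that we need.

\begin{prop}[Theorem 1.2 of~\cite{Lin01}]\label{prop:Lin}
If $(F_n)_{n\geq1}$ is a tempered F\o lner sequence of compact sets and
$\psi\in L^1(\sfP)$, then
\[\frac{1}{m_G(F_n)}\int_{F_n}\psi(T^g\w)\,m_G(\dd g)\to\sfE(\psi\,|\,\I)(\w)\]
for $\sfP$-a.e. $\w$. \qed
\end{prop}

(The limit is often described just as an invariant function. It must be
$\sfE(\psi\,|\,\I)$, since the averages are uniformly integrable and have
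the same integral as $\psi$ over each invariant set.)

We will apply this with a countable family of test functions on $X$. Fix
a dense sequence $(x_i)_{i\geq1}$ in $X$. For $y\in X$, let $q_k(y)$ be
the point nearest to $y$ among $x_1,\ldots,x_k$, taking the least index
in case of a tie, and put
\[e_k(y):=d(y,q_k(y))=\min_{i\leq k}d(y,x_i).\]
Thus $q_k$ is a finite-valued Borel map, and $e_k\downarrow0$ pointwise.
Let $\Phi$ consist of the functions
\[1_{\{q_k=x_i\}},\qquad e_k^2,\qquad d(x_i,\cdot)^2\qquad\qquad(i,k\geq1).\]
They are non-negative, and integrable for every measure in $P_2(X)$.

\begin{thm}\label{thm:criterion}
If $\mu,\nu_1,\nu_2,\ldots\in P_2(X)$ and
$\int\varphi\,\dd\nu_n\to\int\varphi\,\dd\mu$ for every
$\varphi\in\Phi$, then $b(\nu_n)\to b(\mu)$.
\end{thm}

Curvature enters the proof through the next lemma, a weak form of the
standard variance inequality~\cite[Proposition 4.4]{Stu03}.

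\begin{lem}\label{lem:mid}
For $\mu\in P_2(X)$ and $x\in X$,
\[d(x,b(\mu))^2\leq 2\big(r_\mu(x)^2-r_\mu(b(\mu))^2\big).\]
\end{lem}

\textbf{Proof}\quad Let $m$ be the midpoint of $x$ and $b(\mu)$. For any
$y\in X$, comparison with a Euclidean triangle gives
\[d(m,y)^2\leq\tfrac12d(x,y)^2+\tfrac12d(b(\mu),y)^2-\tfrac14d(x,b(\mu))^2.\]
Integrate against $\mu(\dd y)$ and use $r_\mu(b(\mu))\leq r_\mu(m)$. \qed

\textbf{Proof of Theorem~\ref{thm:criterion}}\quad Write
$\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and similarly for $\nu_n$.
Fix $i,k\geq1$ and $t>1$. For all sufficiently large $n$ we have
\[\mu\{q_k=x_j\}\leq t^2\,\nu_n\{q_k=x_j\}\qquad\text{for }j=1,\ldots,k:\]
this is trivial if the left-hand side is zero, and otherwise it holds
because $\nu_n\{q_k=x_j\}\to\mu\{q_k=x_j\}$. For these $n$, therefore,
$\|u\circ q_k\|_\mu\leq t\|u\circ q_k\|_{\nu_n}$ for every function
$u:X\to\bbR$. Since $|d(x,y)-d(x,q_k(y))|\leq e_k(y)$, it follows that,
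simultaneously for all $x\in X$,
\begin{equation}\label{eq:key}
\begin{split}
r_\mu(x)&\leq\|d(x,q_k(\cdot))\|_\mu+\|e_k\|_\mu\\
&\leq t\,\|d(x,q_k(\cdot))\|_{\nu_n}+\|e_k\|_\mu\\
&\leq t\,r_{\nu_n}(x)+t\,\|e_k\|_{\nu_n}+\|e_k\|_\mu.
\end{split}
\end{equation}
Take $x=b(\nu_n)$, so that $r_{\nu_n}(x)\leq r_{\nu_n}(x_i)$. By
hypothesis $r_{\nu_n}(x_i)\to r_\mu(x_i)$ and
$\|e_k\|_{\nu_n}\to\|e_k\|_\mu$, and so
\[\limsup_{n\to\infty}r_\mu(b(\nu_n))\leq t\,r_\mu(x_i)+(t+1)\|e_k\|_\mu.\]
The last term tends to $0$ as $k\to\infty$, by dominated convergence.
Letting $t\downarrow1$ and then taking the infimum over the dense
sequence $(x_i)_{i\geq 1}$, we obtain
\[\limsup_{n\to\infty}r_\mu(b(\nu_n))\leq r_\mu(b(\mu)).\]
Lemma~\ref{lem:mid} now gives $b(\nu_n)\to b(\mu)$. \qed

\section{Proof of the main theorem}\label{sec:mainproof}

\textbf{Proof of Theorem~\ref{thm:main}}\quad Because $X$ is complete and
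separable, $f$ has a conditional law given $\I$
(see~\cite[Theorems 6.3 and 6.4]{Kal02}). This is a family
$(\mu_\w)_{\w\in\Omega}$ of Borel probability measures on $X$ such that
$\w\mapsto\int\varphi\,\dd\mu_\w$ is an $\I$-measurable version of
$\sfE(\varphi\circ f\,|\,\I)$ for every Borel function $\varphi\geq0$. If
$T$ is ergodic, we take $\mu_\w=f_\#\sfP$ for all $\w$. Since
$d(x_1,f)^2$ is integrable, $\mu_\w$ lies in $P_2(X)$ outside a null set
belonging to $\I$, and on that set we redefine it to be $\delta_{x_1}$.
Put
\[\bar f(\w):=b(\mu_\w).\]

This definition involves no F\o lner sequence. The map $\bar f$ is
invariant because $\I$-measurable functions are constant on orbits, so
that $\mu_{T^g\w}=\mu_\w$. It is measurable because, for each
$\varepsilon>0$, the first $x_i$ that satisfies
$r_{\mu_\w}(x_i)^2<\inf_jr_{\mu_\w}(x_j)^2+\varepsilon$ depends
measurably on $\w$, and lies within $\sqrt{2\varepsilon}$ of $\bar f(\w)$
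by Lemma~\ref{lem:mid}.

Now let $(F_n)_{n\geq1}$ be a tempered F\o lner sequence of compact sets.
By Tonelli's theorem, for almost every $\w$ all the measures
$\nu_{f,F_n}(\w)$ lie in $P_2(X)$. Apply Proposition~\ref{prop:Lin} to
the countably many integrable functions $\varphi\circ f$ with
$\varphi\in\Phi$. Outside a single null set, this yields
\[\int_X\varphi\,\dd\nu_{f,F_n}(\w)
=\frac{1}{m_G(F_n)}\int_{F_n}\varphi(f(T^g\w))\,m_G(\dd g)
\to\int_X\varphi\,\dd\mu_\w\]
for all $\varphi\in\Phi$, and hence $b(\nu_{f,F_n}(\w))\to\bar f(\w)$ by
Theorem~\ref{thm:criterion}. \qed

\textbf{Remark}\quad Convergence in mean square, which is also noted
in~\cite{Aus11}, follows as well. The maps $b_n:=b(\nu_{f,F_n}(\cdot))$
are measurable for the same reason as $\bar f$. Any $\mu\in P_2(X)$
satisfies
\[d(x_1,b(\mu))\leq r_\mu(x_1)+r_\mu(b(\mu))\leq2r_\mu(x_1).\]
Thus $d(b_n,\bar f)^2\leq8\psi_n+8\sfE(\psi\,|\,\I)$, where
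$\psi:=d(x_1,f)^2$ and $\psi_n$ is its ergodic average over $F_n$. These
upper bounds are uniformly integrable, so
$\int d(b_n,\bar f)^2\,\dd\sfP\to0$. \fin

\parskip 0pt

\end{document}
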